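\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[title]{appendix}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newenvironment{example}{\begin{proof}[Example]}{\end{proof}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Part}{\mathscr{P}}
\newcommand{\Net}{\mathscr{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}

\title{Verifiability as a Bayesian Foundation\\ for Ambiguity Attitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A firm chooses an act whose consequence a stakeholder cannot observe, and later
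decides which hard evidence to present. Both parties are Bayesian, but they may
disagree about the evidence the firm will have. This paper characterizes the
resulting preferences over acts. With finitely many kinds of evidence, they are
exactly the strictly monotone, piecewise linear invariant biseparable
preferences. With a continuum, every invariant biseparable preference whose
priors fit in an ellipsoid of full-support priors arises exactly, and a small
amount of ambiguity requires only a proportionally small disagreement.
Ambiguity aversion corresponds to a stakeholder who expects more evidence than
the firm does. Certification and obfuscation utility are two opposite limits of
the same game.

\medskip\noindent{\sc Keywords:} Verifiability, ambiguity, dual-self expected
utility, evidence games, heterogeneous priors

\noindent{\sc JEL Classification:} D81, D82, D83
\end{abstract}

\section{Introduction}\label{sec:intro}

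A firm that invests in carbon removal is rewarded for the reduction that others
believe it has achieved. That belief rests on audits, receipts and measurements,
which the firm may or may not obtain and may or may not publish. The firm
therefore has reason to choose among projects with an eye to what it will later
be able to show.

Rommeswinkel (2025) proposes that this concern can explain ambiguity attitudes.
In his \emph{certification utility}, an act is credited with the worst
consequence compatible with the evidence. In his \emph{obfuscation utility}, it
is credited with the best. He describes both as extreme cases and leaves open
which other behavior limited verifiability can produce. Moreover, the worst-case
or best-case reading of evidence is an assumption of these models, and it is
already an ambiguity attitude on the part of whoever reads the evidence. This
raises a basic question. Which ambiguity attitudes can verifiability explain if
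nobody has such an attitude to begin with?

We answer this question in the evidence game of Hart, Kremer, and Perry (2017).
The firm publicly chooses an act, receives evidence, and discloses part of it.
The stakeholder updates by Bayes' rule, taking concealment into account, and
rewards the firm with the posterior expected utility of the consequence. The firm
maximizes its expected reward. The two parties may agree on the probability of
every consequence of every act, and on the meaning of every piece of evidence.
They differ in how likely they find each kind of evidence.

The answer is, essentially, all attitudes that satisfy the axioms of Gilboa and
Schmeidler (1989) other than uncertainty aversion. These \emph{invariant
biseparable} preferences include Choquet, maxmin, $\alpha$-maxmin and dual-self
expected utility. Theorem~\ref{thm:finite} shows that finite evidence games
generate exactly the strictly monotone, piecewise linear members of the class.
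Piecewise linearity cannot be refuted by finitely many choices. Hence strictly
monotone invariant biseparability is the entire empirical content of the Bayesian
model, and every invariant biseparable preference is a limit of Bayesian ones.

One might suspect that this requires wildly different beliefs.
Theorem~\ref{thm:small} shows that it does not. Using a continuum of types, it
gives an exact representation of every invariant biseparable preference whose
priors fit in an ellipsoid of full-support priors. For small ambiguity, the least
disagreement needed is proportional to the size of the set of priors, up to
constants that do not depend on how complicated the preference is. It is enough
that the parties disagree about one event that is independent of all
consequences. If the firm also bears a cost proportional to its actual
performance, every invariant biseparable preference is obtained exactly, with
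arbitrarily little disagreement.

The familiar attitudes then acquire strategic meanings. Ambiguity aversion
corresponds to a stakeholder who expects more evidence than the firm does. Maxmin
expected utility corresponds to disagreement only about whether the firm has any
evidence at all. Certification and obfuscation utility are the limits as the
stakeholder becomes extremely skeptical or extremely credulous. When acts can be
written on the evidence itself, the firm's choices generically identify what is
verifiable, its own prior, and the prior of the stakeholder.

Section~\ref{sec:example} gives an example and Section~\ref{sec:notation} fixes
notation. Section~\ref{sec:model} defines the model, Section~\ref{sec:axioms}
contains the representation theorems, and Section~\ref{sec:properties} studies
attitudes and identification. Sections~\ref{sec:literature} and
\ref{sec:discussion} discuss earlier work and what remains open. Proofs are in
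the appendices.

\section{Introductory Example}\label{sec:example}

A risk-neutral firm can plant {\sc Trees}, buy renewable energy certificates
({\sc RECs}), or improve its {\sc Efficiency}. Figure~\ref{fig:example} lists the
emissions avoided in two states, which the firm and its stakeholder both consider
equally likely.

\begin{figure}[ht]\centering
\begin{tabular}{l|cc}
Act & State 1 & State 2\\\hline
{\sc Trees} & 60 & 0\\
{\sc RECs} & 0 & 60\\
{\sc Efficiency} & 25 & 25
\end{tabular}
\caption{Emissions avoided}\label{fig:example}
\end{figure}

As in Dye (1985), the firm may obtain an audit that proves the state, and it can
conceal the audit. The stakeholder thinks that an audit is obtained with
probability $1/2$. After choosing {\sc Trees}, the firm publishes a favorable
audit and hides an unfavorable one. Silence is therefore valued at
\[
\frac{\frac12\cdot 30+\frac14\cdot 0}{\frac12+\frac14}=20 .
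\]
Suppose the firm expects an audit with probability only $1/10$. It then values
{\sc Trees} at $\frac1{20}\cdot60+\frac{19}{20}\cdot20=22$, and {\sc RECs}
likewise. An even split between the two yields 30 in both states and is valued at
30. The firm prefers the sure 25 to each of two complementary bets whose average
is a sure 30. This is the Ellsberg pattern. In fact the firm behaves as a maxmin
decision maker whose probability of state 1 ranges over $[11/30,19/30]$.

If the firm expects an audit with probability $9/10$, it values each bet at 38
and appears to seek ambiguity. In both cases everyone agrees that each bet avoids
30 units on average.

\section{Notation}\label{sec:notation}

Let $\St$ be a finite set of $n\ge2$ \emph{states}, $\Delta$ the set of
probability vectors on $\St$, and $\mathscr X$ a convex set of
\emph{consequences}, such as lotteries. The set of \emph{acts} is
$\mathscr A=\mathscr X^{\St}$, with statewise mixtures, and $\succsim$ is a binary
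relation on $\mathscr A$. A \emph{utility function} is a nonconstant affine map
$u:\mathscr X\to\R$. We write $f,g\in\R^{\St}$ for utility profiles such as
$u\circ a$, and $\one$ for the profile that equals one in every state.

An \emph{aggregator} is a monotone function $I:\R^{\St}\to\R$ with
$I(\alpha f+\beta\one)=\alpha I(f)+\beta$ for all $\alpha\ge0$ and $\beta\in\R$.
Aggregators are 1-Lipschitz in the supremum norm. An aggregator is \emph{strictly
monotone} if $f\ge g$ and $f\ne g$ imply $I(f)>I(g)$. It is \emph{piecewise
linear} if there is a finite list of linear forms such that, at every point, $I$
equals one of them.

The \emph{set of priors} of $I$ is the closed convex set $C\subseteq\Delta$ with
\begin{equation}\label{eq:priors}
\max_{p\in C}p\cdot h=\sup_{g}\,[I(g+h)-I(g)]\qquad\text{for all }h\in\R^{\St}.
\end{equation}
It exists because the right side is a sublinear aggregator. This is the revealed
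ambiguity of Ghirardato, Maccheroni, and Marinacci (2004). For a maxmin
aggregator it is the usual set of priors.

On a preordered set $(T,\le)$, a function $w$ is \emph{isotone} if $m\le t$
implies $w(m)\le w(t)$. A set is \emph{upper} if its indicator is isotone, and
\emph{lower} if its complement is upper. The point mass at $t$ is $\delta_t$.

\section{Decision Model}\label{sec:model}

The firm's \emph{type} is the evidence it ends up holding.

\begin{definition}[Environment]
An \emph{environment} $\D=(T,\le,p,\pi,\mu)$ consists of a compact metric space
$T$ of types, a closed preorder $\le$ on $T$, a measurable map
$t\mapsto p_t\in\Delta$, and Borel probability measures $\pi$ and $\mu$ on $T$.
We require that $\mu$ has a density $\rho$ with respect to $\pi$ that is bounded
and bounded away from zero, and that $q=\int p_t\,d\pi$ has full support.
The environment is \emph{finite} if $T$ is finite and every type has positive
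probability. The parties \emph{agree on $q$} if also $\int p_t\,d\mu=q$.
\end{definition}

Here $p_t$ is the belief about the state that evidence $t$ warrants, $\pi$ is the
stakeholder's prior, and $\mu$ is the firm's prior. Type $t$ can present any
message $m\le t$. Message $m$ thus proves the event $\{t:t\ge m\}$, and upper
sets are the unions of provable events. As in Rommeswinkel (2025), proofs can be
combined and the evidence does not depend on the act.

The firm chooses an act $a$ publicly, before learning its type. Put $f=u\circ a$
and call $y(t)=p_t\cdot f$ the \emph{face value} of type $t$. The firm then sends
a message $m$ and receives a reward $r(m)$. We use the truth-leaning equilibrium
of Hart, Kremer, and Perry (2017).

\begin{definition}[Equilibrium]
An \emph{equilibrium} for $f$ is a Markov kernel $\sigma$ on $T$ and a bounded
measurable function $r:T\to\R$ such that:
\begin{itemize}
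\item[(E1)] For every $t$, $\sigma(\cdot\mid t)$ is concentrated on the
  maximizers of $r$ over $\{m:m\le t\}$. The maximum is the \emph{payoff} $v(t)$.
\item[(E2)] If $t$ has law $\pi$ and $m$ has law $\sigma(\cdot\mid t)$, then
  $r(m)=\mathbb E[y(t)\mid m]$ almost surely.
\item[(E3)] If $r(t)=v(t)$, then $\sigma(\cdot\mid t)=\delta_t$. If $r(t)<v(t)$,
  then $r(t)=y(t)$.
\end{itemize}
\end{definition}

Condition (E3) says that the firm discloses everything when this is optimal, and
that a message nobody would send is taken at face value. The next lemma shows
that the payoff is the least-squares isotone fit to the face values. For finite
environments it is known (Hart, Kremer, and Perry, 2017; Jiang, 2019; Rappoport,
2025). We include a proof that covers our setting.

\begin{lemma}[Equilibrium Payoffs]\label{lem:eq}
In a finite environment an equilibrium exists for every $f$. In any environment,
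an equilibrium payoff $v$ is isotone, is unique up to $\pi$-null sets, and
satisfies
\begin{equation}\label{eq:iso}
\int(y-v)\,w\,d\pi\le0\qquad\text{and}\qquad\int(y-v)\,\varphi(v)\,d\pi=0
\end{equation}
for all bounded measurable $\varphi$ and all bounded measurable isotone $w$.
If an equilibrium payoff $v_f$ exists for every $f$, then
$I_\D(f)=\int v_f\,d\mu$ is a strictly monotone aggregator.
\end{lemma}

\begin{definition}[Expected Disclosure Utility]
A relation $\succsim$ is a \emph{(finite) expected disclosure utility} if there
are a utility function $u$ and a (finite) environment $\D$, with an equilibrium
for every $f$, such that $\succsim$ is represented by
\[
U(a)=I_\D(u\circ a)=\int v_{u\circ a}(t)\,d\mu(t).
\]
\end{definition}

Taking $\varphi=1$ in \eqref{eq:iso} gives $\int v_f\,d\pi=q\cdot f$. So the firm
is an expected utility maximizer over acts when $\mu=\pi$. Different priors are
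not the only reading of $\mu\neq\pi$, however. Suppose both parties hold the prior
$\pi$ and the firm's payoff is $\rho(t)r(m)$, so that its stake in its reputation
is random. The equilibria and the function $U$ are then the same. All results
below thus also apply to a model with a common prior.

\begin{example}
In Section~\ref{sec:example}, $T=\{o,1,2\}$, where $o$ has no audit and lies below
the two audited types. We have $p_o=(\frac12,\frac12)$, $p_1=\delta_1$,
$p_2=\delta_2$ and $\pi=(\frac12,\frac14,\frac14)$. The firm that rarely expects
an audit has $\mu=\frac45\delta_o+\frac15\pi$.
\end{example}

\section{Axioms}\label{sec:axioms}

The starting point is the class of preferences studied by Ghirardato, Maccheroni,
and Marinacci (2004).

\setcounter{axiom}{-1}
\begin{axiom}[Invariant Biseparability]\label{ax:ib}
There are a utility function $u$ and an aggregator $I$ such that
$a\mapsto I(u\circ a)$ represents $\succsim$.
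\end{axiom}

By their Lemma 1, this holds if and only if $\succsim$ is a nontrivial, monotone,
Archimedean weak order that satisfies certainty independence. The aggregator is
then unique. Chandrasekher, Frick, Iijima, and Le Yaouanq (2022) show that these
are the dual-self preferences, for which $I(f)=\max_P\min_{p\in P}p\cdot f$ with
$P$ ranging over a collection of sets of priors.

\begin{axiom}[Strict Monotonicity]\label{ax:mon}
If $a(s)\succsim b(s)$ for all $s$, and $a(s)\succ b(s)$ for some $s$, then
$a\succ b$.
\end{axiom}

\begin{axiom}[Piecewise Independence]\label{ax:pi}
$\mathscr A$ is a union of finitely many convex sets, each containing the constant
acts, such that for all $a,b,c$ in one of these sets and all $\alpha\in(0,1]$,
\[
a\succsim b\iff \alpha a+(1-\alpha)c\succsim\alpha b+(1-\alpha)c .
\]
\end{axiom}

The comonotonic independence of Schmeidler (1989) is the case in which each set
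consists of the acts that respect one ranking of the states. In our model the
relevant sets consist of acts under which the same types are pooled.

\subsection{Characterization with Finitely Many Types}

\begin{theorem}[Representation Theorem]\label{thm:finite}
A relation $\succsim$ is a finite expected disclosure utility if and only if it
satisfies invariant biseparability, strict monotonicity and piecewise
independence.

In that case, for every full-support $q\in\Delta$, the environment can be chosen
so that the parties agree on $q$, and $\mu$ and $\pi$ differ at only two types.
\end{theorem}

The proof builds an environment in which one type's payoff is a prescribed
aggregator. Whether a type earns more than $c$ is decided by the sign of a
function of $f-c\one$, which we call its margin. Adding a type that can imitate a
given type takes the positive part of a margin. Adding a type that it can imitate
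takes the negative part. Margins can be added but not subtracted. The key step is
that subtraction is nevertheless available up to a large linear term. This is
enough to reproduce the sign of any max--min expression exactly.

\begin{example}
Every Choquet expected utility with a strictly increasing capacity is a finite
expected disclosure utility. So is every $\alpha$-maxmin preference over a
polytope of full-support priors. On three states, the theorem also covers a firm
that puts weight $9/10$ on the median utility and $1/10$ on the mean. This firm
is neither averse to ambiguity nor attracted to it.
\end{example}

Piecewise independence places no restriction on finite data.

\begin{corollary}[Empirical Content]\label{cor:data}
A ranking of finitely many acts is consistent with an expected disclosure utility
if and only if it is consistent with a strictly monotone invariant biseparable
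preference. A finite environment always suffices. Moreover, the aggregators are
exactly the locally uniform limits of the functions $I_\D$ with $\D$ finite.
\end{corollary}

\subsection{Characterization with Small Disagreement}

The likelihood ratio $\rho$ in the proof of Theorem~\ref{thm:finite} can be very
large, and it depends on the number of linear pieces of $I$. A different
construction removes this dependence, and with it the need for piecewise
independence.

An \emph{ellipsoid with center $q$} is a set $\{q+L\xi:|\xi|\le1\}$, where
$L:\R^{n-1}\to\R^{\St}$ is linear and $|\cdot|$ is the Euclidean norm. For a
full-support $q$ and a set of priors $C$, we measure ambiguity and disagreement by
\[
R_q=\max_{p\in C}\Big(\sum_s\frac{(p(s)-q(s))^2}{q(s)}\Big)^{1/2},
\qquad
\chi(\mu,\pi)=\Big(\int(\rho-1)^2\,d\pi\Big)^{1/2}.
\]
Let $\kappa_q=\min_s\sqrt{q(s)/(1-q(s))}$.

\begin{theorem}[Representation with Small Disagreement]\label{thm:small}
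Let $\succsim$ be invariant biseparable with set of priors $C$, and let
$q\in\Delta$ have full support.
\begin{enumerate}
\item If $C$ is contained in an ellipsoid of full-support priors with center $q$,
  then $\succsim$ is an expected disclosure utility in which the parties agree on
  $q$. This applies whenever $R_q<\kappa_q$, and the conclusion can fail when
  $R_q=\kappa_q$.
\item There is a constant $K$, depending only on $q$, with the following
  property. If $KR_q<1$, there is such a representation in which $\rho=1+KR_q$ on
  one event and $\rho=1-KR_q$ on its complement. This event is independent of the
  state under both priors.
\item Every environment that represents $\succsim$, and in which the parties agree
  on $q$, satisfies $\chi(\mu,\pi)\ge2R_q$.
\end{enumerate}
\end{theorem}

Thus for small ambiguity the least disagreement that rationalizes $\succsim$ lies
between $2R_q$ and $KR_q$. Beyond the location of its priors, nothing is assumed
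about the aggregator. Part 1 covers every dual-self preference whose priors all
lie in the ellipsoid.

The equilibrium is explicit. Types are the boundary points of a convex body in
$\R^{n+1}$. Each act determines a direction, and along every chord in that
direction the type at the upper end imitates the type at the lower end. The
preference is encoded only in the imitation order and in one parameter of $\mu$.

Some restriction on $C$ is unavoidable, because $I_\D$ is strictly monotone. It
disappears if the firm pays for its actual performance. Suppose its payoff is
$r(m)-k\,u(a(s))$ with $0\le k<1$, as when it is paid for each unit of abatement
it is credited with and incurs a smaller cost for each unit it delivers. The cost
does not affect disclosure. If the parties agree on $q$, the firm maximizes
\begin{equation}\label{eq:cost}
U(a)=I_\D(u\circ a)-k\,q\cdot(u\circ a).
\end{equation}

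\begin{corollary}[Costly Performance]\label{cor:cost}
Fix a full-support $q$ and $\varepsilon>0$. A monotone preference is invariant
biseparable if and only if it has a representation \eqref{eq:cost} with $k<1$,
agreement on $q$, and $|\rho-1|\le\varepsilon$.
\end{corollary}

\section{Model Properties}\label{sec:properties}

We first relate the firm's attitude to the direction of the disagreement.

\begin{definition}[Attitudes and Skepticism]
An invariant biseparable preference is \emph{ambiguity averse (seeking)} if there
is $q\in\Delta$ with $I(f)\le(\ge)\,q\cdot f$ for all $f$. The stakeholder is
\emph{skeptical (credulous)} if $\pi(A)\ge(\le)\,\mu(A)$ for every upper set $A$.
\end{definition}

The first notion is that of Ghirardato and Marinacci (2002). It is weaker than
concavity of $I$, which characterizes maxmin expected utility (Gilboa and
Schmeidler, 1989). A skeptical stakeholder finds every union of provable events
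at least as likely as the firm does.

\begin{proposition}[Ambiguity Attitude]\label{prop:attitude}
Let $\succsim$ be a finite expected disclosure utility.
\begin{enumerate}
\item $\succsim$ is ambiguity averse (seeking) if and only if it is represented by
  a finite environment with a skeptical (credulous) stakeholder.
\item $\succsim$ is a maxmin expected utility if and only if it is represented by
  a finite environment with a least type $o$ and
  $\mu=\theta\delta_o+(1-\theta)\pi$ for some $\theta\in[0,1)$.
\end{enumerate}
In both parts the parties can be taken to agree on the distribution of states.
\end{proposition}

In part 2, type $o$ can prove nothing. The firm thinks this more likely than the
stakeholder does, and they agree on everything else.

We next turn to the setting of Rommeswinkel (2025), in which evidence is
determined by the state. Let $\mathscr V$ be a family of verifiable events that
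contains $\St$, is closed under intersections, and separates states. Write
$s\le t$ if every verifiable event containing $s$ also contains $t$. This is a
partial order. A \emph{direct environment} has $T=\St$ with such an order,
$p_s=\delta_s$, and full-support priors. Define
\[
\underline I(f)=\sum_s\mu(s)\min_{t\ge s}f(t),\qquad
\overline I(f)=\sum_s\mu(s)\max_{t\le s}f(t).
\]
Then $\underline I$ is certification utility for $\mathscr V$, and $\overline I$
is obfuscation utility with the lower sets as verifiable events.

\begin{proposition}[Certification and Obfuscation]\label{prop:limits}
In every direct environment, $\underline I\le I_\D\le\overline I$. For fixed
$\mathscr V$ and $\mu$, the function $I_\D$ converges to $\underline I$ along one
sequence of stakeholder priors and to $\overline I$ along another.
\end{proposition}

The first sequence makes states with more evidence overwhelmingly more likely,
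and the second does the opposite. Between these limits the stakeholder's prior
affects the firm's choices and can be recovered from them. Call a direct
environment \emph{regular} if any two states are joined by a sequence of
successively comparable states, and $\mu(A)/\pi(A)\neq\mu(B)/\pi(B)$ for all
disjoint nonempty $A,B$. The second condition holds for almost all pairs of
priors.

\begin{proposition}[Uniqueness]\label{prop:unique}
Let $n\ge3$. Two regular direct environments that represent the same preference
have the same order, the same $\mu$, and the same $\pi$.
\end{proposition}

Since the upper sets are the unions of verifiable events, $\mathscr V$ is
identified up to closure under unions. By contrast, when evidence is not
determined by the state, Theorem~\ref{thm:finite} shows that even $q$ is
arbitrary. An analyst who knows $q$ can still bound the disagreement from below by
Theorem~\ref{thm:small}.

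\section{Relation to Literature}\label{sec:literature}

The idea that limited verifiability rationalizes ambiguity attitudes is due to
Rommeswinkel (2025), whose two models are Choquet expected utilities. We derive
the reading of evidence from Bayes' rule and obtain preferences far outside that
class. Other Bayesian accounts of Ellsberg behavior rely on a better-informed
counterparty (Morris, 1997) or on risk aversion toward bundled bets (Halevy and
Feltkamp, 2005). Curley, Yates, and Abrams (1986) and Trautmann, Vieider, and
Wakker (2008) find experimentally that the prospect of being evaluated by others
strengthens ambiguity aversion. Axiom~\ref{ax:pi} is close in spirit to the
locally linear preferences of Siniscalchi (2006).

The disclosure stage is standard. Evidence follows Bull and Watson (2007). Hart,
Kremer, and Perry (2017) show that truth-leaning equilibria yield the receiver's
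commitment outcome, and Gieczewski and Titova (2026) show that these outcomes are
coalition-proof. Jiang (2019) and Rappoport (2025) characterize equilibrium
payoffs. Rappoport also shows how a receiver who expects more evidence becomes
more skeptical, using a likelihood-ratio order rather than our dominance order.
One direction of Proposition~\ref{prop:attitude}(2) is the minimum principle of
Acharya, DeMarzo, and Kremer (2011). Ben-Porath, Dekel, and Lipman (2018) study
how disclosure distorts an unobserved project choice under a common prior. Che and
Kartik (2009) study disclosure with different priors about the state. These papers
start from a game and derive behavior. To our knowledge, the inverse problem of
which preferences over acts such games generate has not been solved before.

The proofs use isotonic regression (Barlow, Bartholomew, Bremner, and Brunk,
1972), maximal closures of graphs (Picard, 1976), and the max--min form of
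piecewise linear functions (Ovchinnikov, 2002). Sartor, Sinigaglia, and Susto
(2025) show that networks with nonnegative weights and two opposite rectifiers
approximate monotone functions. Lemma~\ref{lem:realize} uses the same operations
but needs an exact statement about signs. The two orthogonal vectors in the proof
of Theorem~\ref{thm:small} come from the decomposition of Moreau (1962) along a
cone and its polar.

\section{Discussion}\label{sec:discussion}

Verifiability can account for essentially the whole invariant biseparable class
while both parties remain Bayesian. Choices alone therefore cannot distinguish a
taste for or against ambiguity from concern about an unseen audience. Changing the
rules of disclosure can. If the parties agree on $q$, then mandatory full
disclosure and a ban on disclosure both make the firm maximize $q\cdot f$. The
apparent ambiguity attitude is created by the firm's discretion.

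The results concern truth-leaning equilibria, and the environments in our proofs
are designed for the preference at hand. One question of exact representation
also remains open. By the proof of Lemma~\ref{lem:eq}, the priors of an expected
disclosure utility are bounded away from the boundary of $\Delta$. We prove the
converse for piecewise linear aggregators and for priors that fit in an ellipsoid
of full-support priors. Other preferences are covered on every finite set of acts
by Corollary~\ref{cor:data}, and exactly in the model with costs by
Corollary~\ref{cor:cost}. We do not know whether all of them have an exact
representation without costs.

\begin{appendices}

\section{Proof of Lemma \ref{lem:eq}}\label{app:eq}

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm
of $L^2(\pi)$.

\emph{Conditions \eqref{eq:iso}.} The payoff $v(t)=\int r\,d\sigma(\cdot\mid t)$
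is bounded and measurable, and it is isotone by transitivity of $\le$. Let $(t,m)$
be distributed as in (E2). Almost surely $m\le t$ and
$v(t)=r(m)\le v(m)\le v(t)$, so these are all equal. Hence
$\mathbb E[y(t)-v(t)\mid m]=0$, and for bounded measurable $w$,
\[
\langle y-v,w\rangle=\mathbb E\big[(y(t)-v(t))\,(w(t)-w(m))\big].
\]
If $w=\varphi(v)$, the second factor vanishes. If $w$ is isotone, the second
factor is nonnegative. It vanishes when $m=t$, and when $m\ne t$ we have
$y(t)<v(t)$ by (E3). This proves \eqref{eq:iso}.

\emph{Uniqueness.} Let $v,v'$ be equilibrium payoffs for $f,f'$, with face values
$y,y'$. By \eqref{eq:iso}, $\langle y-v,v'-v\rangle\le0$ and
$\langle y'-v',v-v'\rangle\le0$. Adding gives
\begin{equation}\label{eq:firm}
\|v-v'\|^2\le\langle y-y',v-v'\rangle .
\end{equation}
So $v_f$ is unique and continuous in $f$.

\emph{The aggregator.} Let $f\ge f'$ and $d=\max(v'-v,0)$. The functions $v+d$ and
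$v'-d$ are isotone, so $\langle y-v,d\rangle\le0\le\langle y'-v',d\rangle$.
Therefore $\|d\|^2\le\langle y'-y,d\rangle\le0$, and $v\ge v'$ almost surely. It
follows that
\[
I_\D(f)-I_\D(f')\ge(\inf\rho)\int(v-v')\,d\pi=(\inf\rho)\;q\cdot(f-f').
\]
This gives strict monotonicity, and by \eqref{eq:priors} it gives
$p\ge(\inf\rho)\,q$ for every prior $p$ of $I_\D$. If $(\sigma,r)$ is an
equilibrium for $f$ and $\alpha>0$, then $(\sigma,\alpha r+\beta)$ is an
equilibrium for $\alpha f+\beta\one$. This also forces $I_\D(0)=0$, so $I_\D$ is
an aggregator.

\emph{Existence.} Let $T$ be finite, and let $v$ minimize $\|y-v\|$ among isotone
functions. The Kuhn--Tucker conditions give numbers $\lambda_{mt}\ge0$, indexed by
distinct $m\le t$ and positive only if $v(m)=v(t)$, with
\[
\pi(t)\,(y(t)-v(t))=\sum_{k}\lambda_{tk}-\sum_{m}\lambda_{mt}.
\]
Choose such numbers with the smallest sum. Then no $t$ has both $\lambda_{mt}>0$
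and $\lambda_{tk}>0$. Otherwise we could lower both by a small amount and raise
$\lambda_{mk}$ by that amount, or raise nothing if $m=k$.

Let each type with $y(t)<v(t)$ send $m$ with probability
$\lambda_{mt}/[\pi(t)(v(t)-y(t))]$. Let all other types be truthful, and put
$r=\min(y,v)$. Every message $m$ that is sent has $r(m)=v(m)$, and this equals
$v(t)$ for each of its senders $t$. Since $r\le v$ and $v$ is isotone, (E1) and
(E3) hold. Among the senders of $m$, the truthful type contributes
$\sum_t\lambda_{mt}$ to the $\pi$-weighted sum of $y-v$, and the imitators
contribute $-\sum_t\lambda_{mt}$. This is (E2). \qed

\section{Proof of Theorem \ref{thm:finite}}\label{app:finite}

\subsection*{Piecewise linear aggregators}

Let $I$ be a piecewise linear aggregator. The hyperplanes on which two of its
listed forms coincide cut $\R^{\St}$ into finitely many open convex cones. By
continuity and connectedness, $I$ equals a single form on each cone and on its
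closure. Call these forms the \emph{pieces} of $I$. Each piece is a probability
vector, and $I$ is strictly monotone if and only if all pieces have full support.
We use the theorem of Ovchinnikov (2002): a continuous piecewise linear function
on $\R^n$ is a maximum of finitely many minima of its pieces.

Assume Axiom~\ref{ax:ib}, and normalize $u$ so that $0$ is interior to
$u(\mathscr X)$. Axiom~\ref{ax:mon} is then equivalent to strict monotonicity of
$I$. We check that Axiom~\ref{ax:pi} is equivalent to piecewise linearity. Let
$a,b$ belong to one of the sets in that axiom, with certainty equivalents
$x_a,x_b$. Then
\[
\alpha a+(1-\alpha)b\sim\alpha x_a+(1-\alpha)b\sim\alpha x_a+(1-\alpha)x_b .
\]
So $I$ is affine on the corresponding convex set of utility profiles. That set
contains $0$, so $I$ agrees there with a linear form. Finitely many forms thus
cover a neighborhood of $0$, and by homogeneity all of $\R^{\St}$. Conversely, the
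closed cones on which the pieces of $I$ respect a given ranking are convex and
contain the constants. They cover $\R^{\St}$, and $I$ is linear on each one with
nonempty interior, which still cover. Their preimages under $u$ satisfy
Axiom~\ref{ax:pi}.

\subsection*{Necessity}

By Lemma~\ref{lem:eq}, $I_\D$ is a strictly monotone aggregator. By
\eqref{eq:iso}, on each level set $P$ of $v_f$ the payoff equals the $\pi$-average
of $y$ over $P$. Hence
\begin{equation}\label{eq:pools}
I_\D(f)=\sum_{P\in\Part}\frac{\mu(P)}{\pi(P)}\sum_{t\in P}\pi(t)\,p_t\cdot f
\end{equation}
for some partition $\Part$ of $T$. There are finitely many partitions, so $I_\D$
is piecewise linear.

\subsection*{Sufficiency}

A \emph{network} is a finite preordered set with a weight $\omega_t\in\R^{\St}_+$
at each element and a distinguished element $o$, the \emph{root}. With
$\omega(A)=\sum_{t\in A}\omega_t$, its \emph{margin} is
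\[
F(x)=\max_{A\text{ upper},\ o\in A}\omega(A)\cdot x\;-\;
\max_{A\text{ upper},\ o\notin A}\omega(A)\cdot x,\qquad x\in\R^{\St}.
\]
A finite environment with a chosen type $o$ is a network with weights
$\omega_t=\pi(t)p_t$.

\begin{lemma}\label{lem:margin}
In a finite environment, $\{v_f>c\}$ and $\{v_f\ge c\}$ are the smallest and
largest upper sets that maximize $\omega(A)\cdot(f-c\one)$. Consequently
$\sign F(f-c\one)=\sign(v_f(o)-c)$.
\end{lemma}

\begin{proof}
For an upper set $A$, \eqref{eq:iso} gives
\[
\sum_{t\in A}\pi(t)(y(t)-c)\le\sum_{t\in A}\pi(t)(v(t)-c)
\le\sum_{t\in T}\pi(t)\max(v(t)-c,0).
\]
Both inequalities are equalities for the two stated sets. The second is strict
unless $A$ lies between them. So the root belongs to all maximizers, to none, or
to some but not all, according as $v(o)>c$, $v(o)<c$, or $v(o)=c$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $J$ be a strictly monotone, piecewise linear aggregator and let $q$ have full
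support. There is a finite environment with a type $o$ such that $p_o=q$ and
$v_f(o)=J(f)$ for all $f$.
\end{lemma}

\begin{proof}
Let $\Net$ be the smallest class of functions on $\R^{\St}$ that contains the
linear forms with nonnegative coefficients and is closed under sums, positive
multiples, $F\mapsto\max(F,0)$ and $F\mapsto\min(F,0)$. Put $\ell(x)=q\cdot x$ and
\[
\Net^\circ=\{\varepsilon\ell+F:\varepsilon>0,\ F\in\Net\}\subseteq\Net .
\]

\emph{Step 1: every $F\in\Net$ is the margin of a network whose root has weight
zero.} A linear form is the margin of a one-element network. Scaling the weights
scales the margin. Given two networks, merge their roots, add the root weights,
and take the preorder generated by the two given ones. A set is upper if and only
if its traces on both parts are upper, so the margins add.

Now let the two maxima defining $F$ be $F_{\rm in}$ and $F_{\rm out}$. Add a new
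root of weight zero above the old root. An upper set that omits the new root must
omit the old one, and there is no other new restriction. The new margin is
$\max(F_{\rm in},F_{\rm out})-F_{\rm out}=\max(F,0)$. If the new root is placed
below the old one, the margin is
$F_{\rm in}-\max(F_{\rm in},F_{\rm out})=\min(F,0)$. So every $F\in\Net$ is a
margin. Writing $F=\max(F,0)+\min(F,0)$ gives a root of weight zero.

\emph{Step 2: for every $F\in\Net$ there is $M>0$ with $M\ell-F\in\Net$.} This
holds for linear forms because $q$ has full support. It is preserved by sums and
positive multiples. It is preserved by the other two operations because
\begin{align*}
M\ell-\max(F,0)&=(M\ell-F)+\min(F,0),\\
M\ell-\min(F,0)&=(M\ell-F)+\max(F,0).
\end{align*}

\emph{Step 3: some $F\in\Net^\circ$ has the same sign as $J$ everywhere.} Let
$F_1,F_2\in\Net^\circ$, with $F_2=\varepsilon\ell+F_2'$ and $F_2'\in\Net$. Choose
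$M$ for $F_1$ by Step 2 and put $\gamma=M/\varepsilon$. Then
\[
\gamma F_2-F_1=\gamma F_2'+(M\ell-F_1)\in\Net .
\]
Hence $\Net^\circ$ contains both
\begin{align*}
\max(F_1,\gamma F_2)&=F_1+\max(\gamma F_2-F_1,0),\\
\min(F_1,\gamma F_2)&=F_1+\min(\gamma F_2-F_1,0).
\end{align*}
The signs of these functions are the maximum and the minimum of $\sign F_1$ and
$\sign F_2$. The pieces of $J$ have full support, so they belong to $\Net^\circ$.
Since $J$ is a maximum of minima of its pieces, the claim follows by induction.

\emph{Step 4.} By Step 1, this $F$ is the margin of a network whose root has
weight $\varepsilon q$ for some $\varepsilon>0$. Delete the elements of weight
zero and restrict the preorder. The margin is unchanged, because the new upper
sets are exactly the traces of the old ones. Rescale so that all coordinates of
all weights sum to one. Put $\pi(t)=\omega_t\cdot\one$ and $p_t=\omega_t/\pi(t)$.
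Then $p_o=q$, and $\mu$ plays no role. By Lemma~\ref{lem:margin}, for every $c$,
\[
\sign(v_f(o)-c)=\sign J(f-c\one)=\sign(J(f)-c).
\]
Hence $v_f(o)=J(f)$.
\end{proof}

Now let $I$ be strictly monotone and piecewise linear, and let $q$ have full
support. For $\theta<1$ close to one,
\[
J(f)=q\cdot f+\frac{I(f)-q\cdot f}{\theta}
\]
has full-support pieces, so Lemma~\ref{lem:realize} applies to it. Let $q'$ be the
sum of the weights in the resulting environment. Choose $\theta'\in(\theta,1)$ and
$\gamma>0$ such that $(1-\theta')q-\gamma q'$ is strictly positive. Multiply all
weights by $\gamma$. Add two types $e,e'$, comparable to no other type, with
weights
\[
\omega_e=\theta'q,\qquad\omega_{e'}=(1-\theta')q-\gamma q'.
\]
The weights now sum to $q$, and they define $\pi$ and $p$ as before. The payoffs
of the old types are unchanged, and $v_f(e)=q\cdot f$. Put
\begin{equation}\label{eq:shift}
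\mu=\pi+\theta(\delta_o-\delta_e).
\end{equation}
This is a full-support probability because $\theta<\theta'$. The parties agree on
$q$ because $p_o=p_e$. Finally,
$I_\D(f)=q\cdot f+\theta(J(f)-q\cdot f)=I(f)$. \qed

\section{Proof of Theorem \ref{thm:small}}\label{app:small}

\subsection*{The construction}

Let $\{q+L\xi:|\xi|\le1\}\subseteq\Delta$ and put $x(f)=L^{\top}f\in\R^{n-1}$. Let
$G:\R^{\St}\to\R$ be positively homogeneous, with
\begin{equation}\label{eq:lip}
|G(f)-G(g)|\le|x(f)-x(g)|\qquad\text{for all }f,g.
\end{equation}
In particular $|G(f)|\le|x(f)|$. Define
\[
H(f)=\sqrt{|x(f)|^2-G(f)^2},\qquad N(f)=(G(f),H(f))\in\R^2,
\]
and two vectors in $\R^{n-1}\times\R^2$,
\[
\tau(f)=(x(f),N(f)),\qquad d(f)=(-x(f),N(f)).
\]

\begin{lemma}\label{lem:cone}
For all $f,g$, we have $d(f)\cdot\tau(g)\ge0$ and $d(f)\cdot\tau(f)=0$.
\end{lemma}

\begin{proof}
The equality holds because $|N(f)|=|x(f)|$. For $\alpha>0$, apply \eqref{eq:lip}
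to $\alpha f$ and $g/\alpha$, square, and rearrange:
\[
2\,[x(f)\cdot x(g)-G(f)G(g)]\le\alpha^2H(f)^2+\alpha^{-2}H(g)^2 .
\]
The infimum of the right side over $\alpha$ is $2H(f)H(g)$. Hence
$x(f)\cdot x(g)\le N(f)\cdot N(g)$.
\end{proof}

Fix $\epsilon\in(0,1/2)$. For $t=(\xi,\eta)\in\R^{n-1}\times\R^2$ put
\[
\Phi_1=\sqrt{\epsilon^2+|\xi|^2},\qquad\Phi_2=\sqrt{\epsilon^2+|\eta|^2},
\qquad\Phi=\Phi_1+\Phi_2 .
\]
The function $\Phi$ is smooth, strictly convex and coercive, with minimum
$2\epsilon<1$. So $T=\{\Phi=1\}$ is the smooth boundary of a strictly convex body.
Its outer unit normal is $\nu=\nabla\Phi/|\nabla\Phi|$, where
$\nabla\Phi=(\xi/\Phi_1,\eta/\Phi_2)$. Let $dS$ be surface measure on $T$, and
define
\[
p_t=q+\frac{L\xi}{\Phi_1},\qquad d\pi=\frac{dS}{Z\,\Phi_2\,|\nabla\Phi|},
\]
where $Z$ is a normalizing constant. Since $|\xi|<\Phi_1$, we have $p_t\in\Delta$.
Define a closed preorder on $T$ by
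\[
m\le t\iff(t-m)\cdot\tau(g)\ge0\ \text{ for all }g\in\R^{\St}.
\]

\begin{lemma}\label{lem:chord}
For every $f$ there is an equilibrium with payoff $v(t)=q\cdot f+t\cdot\tau(f)$.
\end{lemma}

\begin{proof}
The function $v$ is isotone by the definition of $\le$. Abbreviate $x(f)$, $N(f)$
and $d(f)$ by $x$, $N$ and $d$. On $T$ we have $1/\Phi_1-1=\Phi_2/\Phi_1$, so
\[
y(t)-v(t)=\frac{\Phi_2}{\Phi_1}\,\xi\cdot x-\eta\cdot N=-\Phi_2\,\nabla\Phi\cdot d .
\]
Therefore
\begin{equation}\label{eq:flux}
(y-v)\,d\pi=-Z^{-1}(\nu\cdot d)\,dS .
\end{equation}
If $d=0$, then $y=v$ and truthful disclosure with $r=y$ is an equilibrium. Suppose
$d\ne0$. Let $T^+$ and $T^-$ be the parts of $T$ on which $\nu\cdot d$ is positive
and negative. For $t\in T^+$, the line through $t$ parallel to $d$ meets $T$ in
exactly one other point $m(t)$. This point lies in $T^-$, and $t-m(t)$ is a
positive multiple of $d$. By Lemma~\ref{lem:cone},
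\[
m(t)\le t\qquad\text{and}\qquad v(m(t))=v(t).
\]
For $t\notin T^+$ put $m(t)=t$. Let each type send $m(t)$, and put $r=\min(y,v)$.

On $T^+$ we have $r=y<v$, and elsewhere $r=v$. Hence $r(m(t))=v(t)$ for every $t$,
while $r(m)\le v(m)\le v(t)$ for all $m\le t$. This gives (E1) and (E3).

For (E2), let $\varphi$ be bounded and measurable. By \eqref{eq:flux},
\[
Z\int(y(t)-v(t))\,\varphi(m(t))\,d\pi
=\int_{T^-}\varphi(t)\,|\nu\cdot d|\,dS-\int_{T^+}\varphi(m(t))\,|\nu\cdot d|\,dS .
\]
Orthogonal projection onto $d^\perp$ maps each of $T^+$ and $T^-$
diffeomorphically onto the interior of the projection of the body, with Jacobian
$|\nu\cdot d|/|d|$. It sends $t$ and $m(t)$ to the same point. So the two
integrals are equal. As $v(t)=r(m(t))$, this proves (E2).
\end{proof}

The measure $\pi$ is invariant under $\xi\mapsto-\xi$ and under a change of sign
of either coordinate of $\eta$. Let $\rho$ be a function of $\eta_1$ alone. Then
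$\xi$ and $\eta_2$ have mean zero under $\mu$. Under both priors the conditional
mean of $p_t$ given $\eta$ is $q$. So the parties agree on $q$, the state is
independent of $\eta$, and Lemma~\ref{lem:chord} gives
\begin{equation}\label{eq:output}
I_\D(f)=q\cdot f+G(f)\int\eta_1\,d\mu .
\end{equation}

\subsection*{Part 1}

An ellipsoid of full-support priors is compact, so it can be dilated slightly
inside $\Delta$. We may therefore choose $L$ as above and $\lambda\in(0,1)$ with
$C\subseteq\{q+\lambda L\xi:|\xi|\le1\}$. By \eqref{eq:priors}, the function
$G(f)=(I(f)-q\cdot f)/\lambda$ satisfies \eqref{eq:lip}.

The maximum of $\eta_1$ on $T$ is $\sqrt{1-2\epsilon}$. Choose $\epsilon$ so that
this exceeds $\lambda$. Let $\rho$ be proportional to $\exp(\gamma\eta_1)$. As
$\gamma$ runs from $0$ to $\infty$, the integral $\int\eta_1\,d\mu$ moves
continuously from $0$ toward that maximum, because $\pi$ has full support. It
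equals $\lambda$ for some finite $\gamma$, and then $I_\D=I$ by \eqref{eq:output}.

The vectors $p$ with $\sum_sp(s)=1$ and $\sum_s(p(s)-q(s))^2/q(s)\le R^2$ form an
ellipsoid $E_R$ with center $q$. By the Cauchy--Schwarz inequality, on $E_R$ we
have
\[
p(s)\ge q(s)-R\sqrt{q(s)(1-q(s))}.
\]
So $E_{\kappa_q}\subseteq\Delta$, and $E_R$ consists of full-support priors when
$R<\kappa_q$. Finally, let $s$ attain the minimum in $\kappa_q$. Expected utility
with the prior $q$ conditioned on $\St\setminus\{s\}$ has $R_q=\kappa_q$. It is
not strictly monotone, so by Lemma~\ref{lem:eq} it is not an expected disclosure
utility.

\subsection*{Part 2}

Take $\epsilon=1/4$. Then $c_n=\int|\eta_1|\,d\pi$ is positive and depends only on
$n$. Put $K=1/(c_n\kappa_q)$, and let $L$ parametrize $E_{\kappa_q}$. If $R_q=0$,
take $G=0$. Otherwise take $G(f)=\kappa_q(I(f)-q\cdot f)/R_q$, which satisfies
\eqref{eq:lip} because $C\subseteq E_{R_q}$. Let $\rho=1+KR_q$ on $\{\eta_1>0\}$
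and $\rho=1-KR_q$ elsewhere. The event has $\pi$-probability $1/2$, and
\[
\int\eta_1\,d\mu=KR_qc_n=R_q/\kappa_q .
\]
Now \eqref{eq:output} gives $I_\D=I$.

\subsection*{Part 3}

By uniqueness of the aggregator, $I_\D=I$. Let $q\cdot h=0$ and fix $g$. Put
$z(t)=p_t\cdot h$ and $w=v_{g+h}-v_g$. Then $\int w\,d\pi=0$. Agreement on $q$
gives $\int z\,d\pi=\int z\,d\mu=0$. By \eqref{eq:firm} and Jensen's inequality,
\[
\|w-z/2\|^2\le\tfrac14\|z\|^2\le\tfrac14\sum_sq(s)h(s)^2 .
\]
Therefore
\[
I(g+h)-I(g)=\langle\rho-1,\,w-z/2\rangle
\le\tfrac12\,\chi(\mu,\pi)\Big(\sum_sq(s)h(s)^2\Big)^{1/2}.
\]
By \eqref{eq:priors}, the same bound holds for $p\cdot h$ whenever $p\in C$. Take
$h(s)=p(s)/q(s)-1$. Then $p\cdot h$ and $\sum_sq(s)h(s)^2$ both equal
$\sum_s(p(s)-q(s))^2/q(s)$. This yields $2R_q\le\chi(\mu,\pi)$. \qed

\section{Proofs of Corollaries \ref{cor:data} and \ref{cor:cost}}

\begin{proof}[Proof of Corollary \ref{cor:data}]
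Every expected disclosure utility is strictly monotone and invariant biseparable
by Lemma~\ref{lem:eq}. Conversely, let $I$ be a strictly monotone aggregator and
let $f_1,\dots,f_k$ be given. Put $x_i=f_i-I(f_i)\one$.

For each $i,j$ there is a full-support $p_{ij}\in\Delta$ with
$p_{ij}\cdot x_i\ge0\ge p_{ij}\cdot x_j$. Otherwise Motzkin's transposition
theorem would give $\alpha,\beta\ge0$ with $\alpha x_i\le\beta x_j$ and
$\alpha x_i\neq\beta x_j$. This is impossible, since $I$ vanishes at both
profiles. Define
\[
J(f)=\max_i\min_j p_{ij}\cdot f .
\]
For each $l$ we have
$0\le\min_jp_{lj}\cdot x_l\le J(x_l)\le\max_ip_{il}\cdot x_l\le0$. So
$J(f_l)=I(f_l)$. By Theorem~\ref{thm:finite}, $J=I_\D$ for a finite $\D$.

For an arbitrary aggregator $I$, apply this to
$(1-\varepsilon)I(f)+\varepsilon\,q\cdot f$, with $q$ of full support, on a finite
$\varepsilon$-net of $[-1,1]^{\St}$. Aggregators are 1-Lipschitz, so the resulting
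$I_\D$ is within $4\varepsilon$ of $I$ on this cube. Homogeneity gives locally
uniform convergence. Conversely, a limit of aggregators is an aggregator.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cost}]
If $I$ is an aggregator with radius $R_q$, then $k\,q\cdot f+(1-k)I(f)$ is an
aggregator with radius $(1-k)R_q$. For $k$ close to one,
Theorem~\ref{thm:small}(2) represents it as $I_\D$ with $|\rho-1|\le\varepsilon$.
Then \eqref{eq:cost} equals $(1-k)I(u\circ a)$.

Conversely, given \eqref{eq:cost}, the function
$I(f)=(I_\D(f)-k\,q\cdot f)/(1-k)$ satisfies
$I(\alpha f+\beta\one)=\alpha I(f)+\beta$ for $\alpha\ge0$. Monotonicity of the
preference makes $I$ monotone on $u(\mathscr X)^{\St}$, and hence everywhere.
\end{proof}

\section{Proof of Proposition \ref{prop:attitude}}

\emph{Part 1.} If the stakeholder is skeptical, then, since $v_f$ is isotone,
$\int v_f\,d\mu\le\int v_f\,d\pi=q\cdot f$.

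Conversely, suppose $I(f)\le q\cdot f$ for all $f$. Applying this to the indicator
of a state shows that $q$ has full support. Use this $q$ in the construction of
Appendix~\ref{app:finite}. Then $v_f(o)=J(f)\le q\cdot f=v_f(e)$ for every $f$.
Add the relation $o\le e$ and take the generated preorder. Each $v_f$ remains
isotone and $r\le v_f$, so the new messages offer no gain and the old equilibria
remain equilibria. By \eqref{eq:shift}, $\mu$ arises from $\pi$ by moving mass
from $e$ down to $o$. So the stakeholder is skeptical.

The ambiguity seeking case is symmetric. One uses the negative of an indicator to
see that $q$ has full support, and adds the relation $e\le o$.

\emph{Part 2.} Let $o$ be a least type. For a nonempty lower set $B$,
\eqref{eq:iso} gives
\[
\sum_{t\in B}\pi(t)y(t)\ge\sum_{t\in B}\pi(t)v(t)\ge\pi(B)\,v(o),
\]
with equality throughout for $B=\{v=v(o)\}$. Hence
\begin{equation}\label{eq:min}
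v_f(o)=\min_{B\ne\emptyset\text{ lower}}\frac{\omega(B)\cdot f}{\pi(B)} .
\end{equation}
So $I_\D(f)=\theta v_f(o)+(1-\theta)\,q\cdot f$ is a minimum of expectations.

Conversely, a concave piecewise linear $I$ is the minimum of its pieces. List them
as $q_1,\dots,q_k$, repeating one so that $q_1=q_k$, and call this piece $q$. For
$\theta<1$ close to one, all $q_j'=q+(q_j-q)/\theta$ have full support. Choose
$0<M_1<\dots<M_k=1$ such that the vectors $M_jq_j'$ increase strictly in every
coordinate. Take a chain of types $o=1<\dots<k$ with weights $\omega_1=M_1q_1'$
and $\omega_j=M_jq_j'-M_{j-1}q_{j-1}'$ for $j\ge2$. The weights sum to $q$, and
$p_o=q$. By \eqref{eq:min}, $v_f(o)=\min_jq_j'\cdot f$. With
$\mu=\theta\delta_o+(1-\theta)\pi$, the parties agree on $q$ and $I_\D=I$. \qed

\section{Proof of Proposition \ref{prop:limits}}

Let $c=\min_{t\ge s}f(t)$. Adding $\{t:t\ge s\}$ to an upper set $A$ does not
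lower $\omega(A)\cdot(f-c\one)$. So some maximizer contains $s$, and $v_f(s)\ge c$
by Lemma~\ref{lem:margin}. Removing $\{t:t\le s\}$ shows in the same way that
$v_f(s)\le\max_{t\le s}f(t)$.

Number the states by a bijection $j:\St\to\{1,\dots,n\}$ that is increasing for
$\le$. Let $\pi(t)$ be proportional to $\varepsilon^{-j(t)}$. Fix $f$, $s$ and
$c>\min_{t\ge s}f(t)$. If $v_f(s)>c$, the maximizer $A=\{v_f>c\}$ contains a state
$t$ with $f(t)<c$. Remove from $A$ all states $t'\le t$. The result is an upper
set. Every removed state other than $t$ has probability at most
$\varepsilon\pi(t)$, so for small $\varepsilon$ the objective strictly increases.
This is a contradiction. Hence $v_f(s)\to\min_{t\ge s}f(t)$ as $\varepsilon\to0$.

With $\pi(t)$ proportional to $\varepsilon^{j(t)}$, the symmetric argument gives
$v_f(s)\to\max_{t\le s}f(t)$. \qed

\section{Proof of Proposition \ref{prop:unique}}

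The two environments have the same aggregator $I$. Fix one of them. For disjoint
nonempty $A,B\subseteq\St$, let $W_{AB}$ be the hyperplane with normal
$\pi(\cdot\mid A)-\pi(\cdot\mid B)$. The hyperplane determines the pair $\{A,B\}$
and both conditional distributions. Call the components of the complement of these
hyperplanes \emph{chambers}.

\emph{Step 1: the gradient reveals the pools.} For a partition $\Part$, let
$\Pi_\Part$ denote conditional expectation under $\pi$. By \eqref{eq:iso},
$v_f=\Pi_\Part f$, where $\Part$ consists of the level sets of $v_f$. If $f$ lies
in a chamber, disjoint sets have different averages, so distinct partitions give
distinct vectors $\Pi_\Part f$. Since $v_f$ is continuous in $f$, the partition is
constant on each chamber. By \eqref{eq:pools}, on that chamber
\[
\frac{1}{\pi(s)}\,\frac{\partial I}{\partial f(s)}=\frac{\mu(P)}{\pi(P)}
\qquad\text{for }s\in P\in\Part .
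\]
By regularity, $\Part$ is the partition into level sets of the left side. In
particular, if two adjacent chambers have different partitions, then $I$ has a
kink along the wall between them.

\emph{Step 2: $\pi$ is identified.} Let $s<t$ with no state strictly between them.
There is an isotone profile whose only tie is between $s$ and $t$. Perturb it
slightly to a profile $f$ in a chamber with $f(s)>f(t)$. By continuity, the only
possible tie in $v_f$ is between $s$ and $t$. Since $f$ is not isotone, this tie
occurs. So $\{s,t\}$ is a block at $f$.

There is also a profile $f'$ in a chamber, with $f'(s)>f'(t)$, at which $\{s,t\}$
is not a block. Indeed, as $n\ge3$ and the order is connected, some third state
$s'$ satisfies $s'>s$ or $s'<t$. In the first case make $f'(s')$ very negative,
keeping the other coordinates bounded. The average over the block of $s'$ is then
very negative, and so is $v_{f'}(s)\le v_{f'}(s')$. In the second case make
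$f'(s')$ very large, so that $v_{f'}(t)$ is very large. In both cases $\{s,t\}$,
whose average is bounded, is not a block.

Choose $f$ and $f'$ so that the segment between them crosses one hyperplane at a
time. Let $W$ be the first hyperplane at which $\{s,t\}$ ceases to be a block.
Then $W\ne W_{\{s\}\{t\}}$. Let $P$ and $Q$ be the new blocks of $s$ and $t$. By
continuity of $v$, the averages over $\{s,t\}$, $P$ and $Q$ coincide on an open
part of $W$, and hence on all of $W$.

Suppose $P\ne Q$. Then $W=W_{PQ}$, so the nonzero vector
$\pi(\cdot\mid\{s,t\})-\pi(\cdot\mid P)$ is proportional to
$\pi(\cdot\mid Q)-\pi(\cdot\mid P)$. Comparing supports gives $Q=\{t\}$.
Symmetrically $P=\{s\}$, which contradicts $W\ne W_{\{s\}\{t\}}$. Hence
$P=Q\supsetneq\{s,t\}$, and $W=W_{AB}$ with $A=\{s,t\}$ and $B=P\setminus A$.

By Step 1, $I$ has a kink along an open part of $W$. So $W$ must also be one of
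the hyperplanes of the other environment. The two stakeholder priors therefore
have the same conditional distribution on $\{s,t\}$. Such pairs connect all
states, so the priors are equal.

\emph{Step 3.} By Step 1, $I$ and $\pi$ determine the partition on every chamber.
They therefore determine $v_f$ on a dense set, and by continuity everywhere. The
profiles with $v_f=f$ are exactly the isotone ones, and these determine the order.
They form a cone with nonempty interior on which $I(f)=\mu\cdot f$. This
determines $\mu$. \qed

\end{appendices}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Acharya, V. V., DeMarzo, P., and Kremer, I. (2011). Endogenous information flows
and the clustering of announcements. \emph{American Economic Review}, 101,
2955--2979.

Barlow, R. E., Bartholomew, D. J., Bremner, J. M., and Brunk, H. D. (1972).
\emph{Statistical Inference under Order Restrictions}. Wiley.

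Ben-Porath, E., Dekel, E., and Lipman, B. L. (2018). Disclosure and choice.
\emph{Review of Economic Studies}, 85, 1471--1501.

Bull, J., and Watson, J. (2007). Hard evidence and mechanism design. \emph{Games
and Economic Behavior}, 58, 75--93.

Chandrasekher, M., Frick, M., Iijima, R., and Le Yaouanq, Y. (2022). Dual-self
representations of ambiguity preferences. \emph{Econometrica}, 90, 1029--1061.

Che, Y.-K., and Kartik, N. (2009). Opinions as incentives. \emph{Journal of
Political Economy}, 117, 815--860.

Curley, S. P., Yates, J. F., and Abrams, R. A. (1986). Psychological sources of
ambiguity avoidance. \emph{Organizational Behavior and Human Decision Processes},
38, 230--256.

Dye, R. A. (1985). Disclosure of nonproprietary information. \emph{Journal of
Accounting Research}, 23, 123--145.

Ghirardato, P., Maccheroni, F., and Marinacci, M. (2004). Differentiating
ambiguity and ambiguity attitude. \emph{Journal of Economic Theory}, 118,
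133--173.

Ghirardato, P., and Marinacci, M. (2002). Ambiguity made precise: A comparative
foundation. \emph{Journal of Economic Theory}, 102, 251--289.

Gieczewski, G., and Titova, M. (2026). Coalition-proof disclosure.
arXiv:2610.15087.

Gilboa, I., and Schmeidler, D. (1989). Maxmin expected utility with non-unique
prior. \emph{Journal of Mathematical Economics}, 18, 141--153.

Halevy, Y., and Feltkamp, V. (2005). A Bayesian approach to uncertainty aversion.
\emph{Review of Economic Studies}, 72, 449--466.

Hart, S., Kremer, I., and Perry, M. (2017). Evidence games: Truth and commitment.
\emph{American Economic Review}, 107, 690--713.

Jiang, S. (2019). Disclosure games with large evidence spaces. arXiv:1910.13633.

Moreau, J. J. (1962). D\'ecomposition orthogonale d'un espace hilbertien selon
deux c\^ones mutuellement polaires. \emph{Comptes Rendus de l'Acad\'emie des
Sciences}, 255, 238--240.

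Morris, S. (1997). Risk, uncertainty and hidden information. \emph{Theory and
Decision}, 42, 235--269.

Ovchinnikov, S. (2002). Max-min representation of piecewise linear functions.
\emph{Beitr\"age zur Algebra und Geometrie}, 43, 297--302.

Picard, J.-C. (1976). Maximal closure of a graph and applications to combinatorial
problems. \emph{Management Science}, 22, 1268--1272.

Rappoport, D. (2025). Evidence and skepticism in verifiable disclosure games.
\emph{Theoretical Economics}, 20, 1213--1246.

Rommeswinkel, H. (2025). Preference for verifiability. arXiv:2508.19585, version
of February 2026.

Sartor, D., Sinigaglia, A., and Susto, G. A. (2025). Advancing constrained
monotonic neural networks: Achieving universal approximation beyond bounded
activations. arXiv:2505.02537.

Schmeidler, D. (1989). Subjective probability and expected utility without
additivity. \emph{Econometrica}, 57, 571--587.

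Siniscalchi, M. (2006). A behavioral characterization of plausible priors.
\emph{Journal of Economic Theory}, 128, 91--135.

Trautmann, S. T., Vieider, F. M., and Wakker, P. P. (2008). Causes of ambiguity
aversion: Known versus unknown preferences. \emph{Journal of Risk and
Uncertainty}, 36, 225--243.

\endgroup
\end{document}
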